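# Number rings with prescribed twisted monogenerators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a number field with ring of integers $\mathcal O$, class group $\mathrm{Cl}(K)$ and class number $h_K$. Let $L/K$ have degree $n\ge2$. A *twisted monogenerator* of $L/K$, in the sense of Arpin, Bozlee, Herr and Smith [ABHS], is a closed immersion of $\operatorname{Spec}\mathcal O_L$ into a line bundle over $\mathcal O$. Concretely, it is a pair $(\mathfrak a,\theta)$, with $\mathfrak a$ a fractional ideal of $K$ and $\theta\in L$, such that
$$\mathcal O_L=\mathcal O[\mathfrak a\theta]=\mathcal O\oplus\mathfrak a\theta\oplus\dots\oplus\mathfrak a^{n-1}\theta^{n-1}.$$
Its *class* is $[\mathfrak a]\in\mathrm{Cl}(K)$.

Two pairs are *equivalent* if $K+K\theta=K+K\theta'$. Since $\mathcal O_L\cap(K+K\theta)=\mathcal O\oplus\mathfrak a\theta$, this is affine equivalence of the embeddings, and it preserves the class. Let $\nu_L(c)$ be the number of inequivalent twisted monogenerators of class $c$. Thus $\nu_L(1)$ counts the $\theta$ with $\mathcal O_L=\mathcal O[\theta]$, up to $\theta\mapsto u\theta+v$ with $u\in\mathcal O^\times$ and $v\in\mathcal O$.

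### Previous results

It is proved in [ABHS, Theorem 4.19] that $h_K=1$ if and only if every twisted monogenic extension of $K$ is monogenic. The proof uses Mann's quadratic extensions with nontrivial Steinitz class [Ma]. In degree $n$, a twisted monogenerator of class $c$ gives Steinitz class $c^{n(n-1)/2}$, which in general does not determine $c$. The attempt in [ABHS, Example 4.21] to give a non-monogenic example of higher degree is left undecided.

The number of inequivalent monogenerators is finite by Győry [Gy] and uniformly bounded by Evertse and Győry [EG]. Finiteness in the twisted case is [ABHS, Corollary 4.17]. Bérczes, Evertse and Győry [BEG] showed that all but finitely many orders in a fixed field have at most two; see [AS] for recent refinements. Because of the finitely many exceptions, such results do not determine the number for the maximal order. For maximal orders it has been determined in various families of small degree [Ga]. Kedlaya [Ke] and Bhargava, Shankar and Wang [BSW] produce infinitely many monogenic fields in each degree, but do not determine their generators.

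### New results

**Theorem A.** *For every $K$, every $n\ge2$ and every $c\in\mathrm{Cl}(K)$, there are infinitely many extensions $L/K$ of degree $n$ with $\nu_L(c)>0$ and $\nu_L(c')=0$ for all $c'\ne c$.*

Together with the formula for the Steinitz class, this gives the theorem of [ABHS] in each degree separately, and a refinement.

**Corollary.** *Fix $n\ge2$. Every twisted monogenic extension of $K$ of degree $n$ is monogenic if and only if $h_K=1$. Every such extension having a relative integral basis is monogenic if and only if $\gcd\big(h_K,\binom n2\big)=1$.*

In almost all degrees the generator itself can be made unique.

**Theorem B.** *For each integer $p\ge3$ there is an $m_0(p)$ with the following property. For every $m\ge m_0(p)$, every $K$ and every $c\in\mathrm{Cl}(K)$, infinitely many $L/K$ of degree $pm$ have exactly one twisted monogenerator up to equivalence, and its class is $c$.*

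These degrees include all large multiples of each odd prime, so they have density one. We can also prescribe the numbers $\nu_L(c)$.

**Theorem C.** *Let $\nu:\mathrm{Cl}(K)\to\mathbb Z_{\ge0}$ be a nonzero function supported on one coset of $\mathrm{Cl}(K)^2$. There is an integer $p$ such that, for every sufficiently large $m$, infinitely many $L/K$ of degree $pm$ have $\nu_L=\nu$.*

If $h_K$ is odd, every nonzero function therefore occurs. In particular, **for every $k\ge1$ there are infinitely many number fields, of one fixed degree, with exactly $k$ inequivalent generators of power integral bases over $\mathbb Z$.**

All three theorems are unconditional. The constant $m_0(p)$ is not made explicit, Theorem B does not cover prime degrees, and we do not claim that the coset condition in Theorem C is necessary.

The proof of Theorem A starts from the classical obstruction at totally ramified primes, developed systematically over $\mathbb Q$ in [ND]. In the Grunwald–Wang special case we add a reciprocity argument of Lind–Reichardt type. For Theorems B and C we construct many fields with a common large subfield and apply uniform bounds for unit equations to that subfield. The use of unit equations follows [Gy, EG, BEG], and sieving with rational critical values follows [Ke].

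## 2. Tools

If $(\mathfrak a,\theta)$ is a twisted monogenerator and $\sigma\ne\tau$ are $K$-embeddings of $L$, then $\mathfrak a(\sigma\theta-\tau\theta)$ is the ideal generated by all $\sigma z-\tau z$ with $z\in\mathcal O_L$. Hence, for any other twisted monogenerator $(\mathfrak a',\theta')$,
$$\frac{\sigma\theta'-\tau\theta'}{\sigma\theta-\tau\theta}\quad\text{generates the extension of }\mathfrak a\mathfrak a'^{-1}.\tag{1}$$
Similarly, this quotient is an $S$-unit whenever $\theta$ and $\theta'$ generate the same order over the $S$-integers of $K$.

We use the following published results.

**(GW)** [AT, Ch. X, Theorem 1]. For a number field $E$, let $P_k(E)$ be the group of elements of $E^\times$ that are $k$th powers in almost all completions. Then $[P_k(E):E^{\times k}]\le2$, the index is $1$ if $\sqrt{-1}\in E$, and $P_{2k}(E)\subset E^{\times k}$.

**(Sc)** [Sc, Theorem 2]. If $\gamma\in K^\times$ and $x^k-\gamma$ has abelian Galois group over $K$, then $\gamma^w\in K^{\times k}$, where $w=|\mu_k(K)|$.

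**(ESS)** [ESS, Theorem 1.1]. Let $\Gamma\subset\mathbb C^\times$ have finite rank and let $c_1,\dots,c_r\in\mathbb C^\times$. The number of solutions $z\in\Gamma^r$ of $\sum c_iz_i=1$ with no vanishing subsum is bounded in terms of $r$ and the rank alone.

**(BSW)** [BSW, Theorem 1.5 and formula (1)]. Consider the polynomials $y^m+a_1y^{m-1}+\dots+a_m\in\mathbb Z[y]$ with $|a_i|<X^i$. The proportion whose discriminant is divisible by $\ell^2$ for some prime $\ell>X^{1/2}$ tends to $0$. For each prime $\ell\le X^{1/2}$ the proportion is $O(\ell^{-2})$.

We also use Faltings' theorem, Riemann's existence theorem and Hilbert irreducibility. Thin sets over $K$ have density zero in boxes of points over $\mathcal O$, or over $\mathbb Z$, when all sides tend to infinity [Se, Ch. 3].

**The sieve.** Count lattice points in such boxes, and impose a nonempty congruence condition at each prime. Suppose that the *tail estimate* holds: the upper density of points failing at some prime of norm $>Y$ tends to $0$ as $Y\to\infty$. Then the points satisfying all the conditions have density equal to the product of the local densities. This product is positive, because the tail estimate also forces its tails to tend to $1$.

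In a number field of degree $\kappa$, consider a cube of side $X$ centred at $0$. It contains $O(X^\kappa/\mathrm N\mathfrak n+1)$ points of any coset of an ideal $\mathfrak n$, and $O(X^\kappa/\mathrm N\mathfrak n)$ nonzero points of $\mathfrak n$.

It follows that the tail estimate holds for the conditions $\mathfrak q^2\nmid f(s)$, where $f\in K[s]$ is separable of degree $1$ or $2$ and $s$ runs through a fractional ideal. Indeed, only primes of norm $O(X^\kappa)$ matter, and those of norm $>Y$ exclude $O(X^\kappa/Y+X^\kappa/\log X)$ points.

## 3. Proof of Theorem A

Choose an integral ideal $\mathfrak a\in c$, and a set $\mathcal B$ of integral ideals with one member in each nontrivial ideal class. Let $\Gamma\subset K^\times$ be the finitely generated group of elements that are units outside the primes dividing members of $\mathcal B$.

Suppose that $a\in K^\times$ and that $\mathfrak d=a\mathfrak a^n$ is a squarefree integral ideal divisible by all primes dividing $n$. Put $L=K(\alpha)$ with $\alpha^n=a$. After local rescaling by a generator of $\mathfrak a$, the polynomial $x^n-a$ is Eisenstein at primes dividing $\mathfrak d$ and separable modulo all other primes. So $[L:K]=n$ and $(\mathfrak a,\alpha)$ is a twisted monogenerator.

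Every ideal class contains infinitely many primes. So there are infinitely many such fields with $\mathfrak d$ divisible by any given finite set $Q$ of primes.

Suppose $L$ has a twisted monogenerator of another class. Rescale it to the form $(\mathfrak a\mathfrak b^{-1},\theta')$ with $\mathfrak b\in\mathcal B$. Write $\theta'=\sum_{j<n}u_j\alpha^j$, so that $u_j\in\mathfrak b\mathfrak a^{j-1}$. For an $n$th root of unity $\zeta\ne1$ put
$$\varepsilon_\zeta(x)=\sum_{j=1}^{n-1}u_j\frac{1-\zeta^j}{1-\zeta}x^{j-1},\qquad \gamma_\zeta=\prod_{x^n=a}\varepsilon_\zeta(x)\in K(\zeta).$$
By (1), each factor generates $\mathfrak b$. Each factor is also congruent to $u_1\in\mathcal O$ modulo every prime above $\mathfrak d$. Hence
$$(\gamma_\zeta)=\mathfrak b^n,\qquad \gamma_\zeta\equiv u_1^n\ \text{ modulo every prime above }\mathfrak d.\tag{2}$$

Let $E/K$ be finite and $\Gamma'\subset E^\times$ finitely generated. Say that $Q$ *tests $k$th powers in $\Gamma'$* if $\Gamma'$ consists of units above $Q$, and every element of $\Gamma'$ that is a $k$th power modulo all primes above $Q$ lies in $P_k(E)$. Such finite sets exist, and can avoid any finite set of primes: choose one suitable prime for each class of $\Gamma'/\Gamma'^k$ not contained in $P_k(E)$.

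### Odd $n$

Take $\zeta$ of order $n$. Put $E=K(\zeta)$, $e=[E:K]$, $w=|\mu(E)|$ and $\gamma=\gamma_\zeta$. Choose $Q$ to test $ne$th powers in $\Gamma$ and $2we$th powers in $\mathcal O_E^\times$, and take $\mathfrak d$ divisible by $Q$.

By (2), $N_{E/K}\gamma\in P_{ne}(K)$. By (GW), its square is an $ne$th power. Thus $\mathfrak b^2$ is principal.

For $\sigma\in\mathrm{Gal}(E/K)$, the unit $\sigma\gamma/\gamma$ is congruent to $1$ above $Q$. By (GW) it equals $z_\sigma^e$ for a unique $z_\sigma$ in the torsion-free group $U=\mathcal O_E^{\times w}$. Uniqueness makes $z_\sigma$ a cocycle. Since $e$ kills $H^1(\mathrm{Gal}(E/K),U)$, there is $u\in U$ with $\gamma/u\in K$. Thus $\mathfrak b^n$ is principal in $K$.

As $n$ is odd, $\mathfrak b$ is principal, a contradiction.

### Even $n$

Take $\zeta=-1$, and put $\varepsilon=\varepsilon_{-1}(\alpha)$ and $\gamma=\gamma_{-1}$. Choose $Q$ to test $n$th powers in $\Gamma$. If $Q$ divides $\mathfrak d$, then (2) gives
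$$\mathfrak b\in\mathcal B,\qquad \gamma\in P_n(K),\qquad(\gamma)=\mathfrak b^n.\tag{3}$$
If no pair $(\mathfrak b,\gamma)$ satisfies (3), we are done.

Otherwise fix such a pair $(\mathfrak b_0,\gamma_0)$. Since $\mathfrak b_0$ is not principal, $\gamma_0\notin K^{\times n}$. By (GW), $\sqrt{-1}\notin K$, the ideal $\mathfrak b_0^2$ is principal, and every pair satisfying (3) is $(\mathfrak b_0,u^n\gamma_0)$ with $u\in\mathcal O^\times$. After multiplying $\theta'$ by a unit, we need only exclude the pair $(\mathfrak b_0,\gamma_0)$. We do this by a special choice of $a$.

*An auxiliary prime.* Choose a positive integer $M\in8\mathfrak a\mathfrak b_0$. Put $\mathfrak m=2nM\prod_{\mathfrak q\in Q}\mathfrak q$, and let $H$ be the narrow ray class field modulo $\mathfrak m$. It contains $\mu_{2n}$.

We claim that $\gamma_0\notin H^{\times2n}$. Otherwise (Sc) gives $\gamma_0^w\in K^{\times2n}$, where $w=|\mu_{2n}(K)|\equiv2\pmod4$. Then the odd power $\mathfrak b_0^{w/2}$ is principal, which is impossible.

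By Chebotarev's theorem there is a totally positive prime element $\pi\equiv1\pmod{\mathfrak m}$ modulo which $\gamma_0$ is not a $2n$th power.

*The choice of $a$.* For $s\in\mathcal O$ put
$$a=\frac{\pi(\pi^{n-1}-s^2)}{M^n},\qquad\text{so that}\qquad \mathfrak d=\pi(\pi^{n-1}-s^2)\,\mathfrak c^{-1},\quad \mathfrak c=(M\mathfrak a^{-1})^n .$$
Require $\pi^{n-1}-s^2$ to have valuation $v_{\mathfrak q}(\mathfrak c)+1$ at each $\mathfrak q\mid\mathfrak m$, valuation $0$ at $\pi$, and valuation at most $1$ elsewhere.

The first condition can be met because $\pi$ is a square in $K_{\mathfrak q}$ and $v_{\mathfrak q}(\mathfrak c)+1>2v_{\mathfrak q}(2)$. The other two are met by $s\equiv1$ and $s\equiv0$ respectively. By the sieve, a positive density of $s$ satisfy all the conditions. For these $s$, the ideal $\mathfrak d$ is squarefree and divisible by $\pi$ and by all primes dividing $\mathfrak m$.

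After discarding a set of density zero, $a$ is negative at all real places, so $L$ is totally complex. Infinitely many fields arise, since $\mathrm N\mathfrak d$ is unbounded.

*Reciprocity.* Put $\omega=\pi-M\alpha$, so that $N_{L/K}\omega=\pi s^2$. We compute the quadratic Hilbert symbols $(\varepsilon,\omega)_{\mathfrak P}$ at the finite primes of $L$.

* If $\mathfrak P\mid2\mathfrak b_0$, then $\omega\equiv1\pmod{8\mathfrak b_0}$ is a local square. The symbol is $1$.
* If $\mathfrak P\nmid2\pi\mathfrak b_0$, then $\varepsilon$ is a unit. Suppose $\mathfrak P$ divides $\omega$ and lies over $\mathfrak q$. Then $\mathfrak q\mid s$, so $\mathfrak q\nmid\mathfrak m$. Hence $\mathcal O_{L,\mathfrak q}/(\omega)=\mathcal O_{\mathfrak q}[\alpha]/(\omega)\cong\mathcal O_{\mathfrak q}/(s^2)$. Thus $v_{\mathfrak P}(\omega)$ is always even, and the symbol is $1$.
* The unique $\mathfrak P\mid\pi$ has residue field $\mathcal O/\pi$, and $v_{\mathfrak P}(\omega)=1$ and $\varepsilon\equiv u_1$. Since $u_1^n\equiv\gamma_0$ is not a $2n$th power modulo $\pi$, the element $u_1$ is a nonsquare modulo $\pi$. The symbol is $-1$.

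This contradicts Hilbert reciprocity and proves Theorem A. ∎

**Example.** Let $K=\mathbb Q(\sqrt{-23})$ and $\gamma=(3+\sqrt{-23})/2$, so that $(\gamma)=\mathfrak p^3$. Then $K(\sqrt[3]{39/\gamma})$ has a twisted monogenerator of class $[\mathfrak p]$, and hence a relative integral basis. If it were monogenic, (2) would give $u_1^3-(39/\gamma)u_2^3=\pm\gamma$. This is impossible, because $\gamma\equiv6$ modulo a prime above $13$ and $\pm6$ are not cubes modulo $13$.

## 4. Two lemmas

**Lemma 1.** *Let $N/K$ be a finite Galois extension whose group acts on a finite set $I$. Let $\Lambda\subset\mathbb Z^I$ be a stable sublattice with $\Lambda\otimes\mathbb Q$ irreducible, and let $\Gamma\subset N^\times$ have finite rank. Let $P=\sum_{\chi\in\Lambda}c_\chi Z^\chi$ be a nonzero complex Laurent polynomial with at most $r$ terms. Consider the zeros $z\in\Gamma^I$ of $P$ with $\sigma z_i=z_{\sigma i}$ for all $\sigma,i$. The number of characters $\chi\mapsto z^\chi$ of $\Lambda$ that they induce is bounded in terms of $r$, $|I|$, $[N:\mathbb Q]$ and the rank of $\Gamma$.*

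*Proof.* For each zero choose a minimal vanishing subsum and two exponents $\chi\ne\chi'$ in it. By (ESS), there are boundedly many possibilities for these choices together with the value $z^{\chi-\chi'}$.

Suppose $z$ and $z'$ give the same data. Then $\{\psi\in\Lambda:(z/z')^\psi=1\}$ is a nonzero Galois-stable subgroup, so it has finite index. The character induced by $z/z'$ therefore takes values in the roots of unity of $N$, whose number is bounded. ∎

The second lemma says that a large configuration of binary forms is almost determined by its resultants.

Call a family $(g_i)$ of squarefree, pairwise coprime complex binary forms of degree $p$ *separating* if $g_i/g_j$ and $g_l/g_j$ generate $\mathbb C(\mathbb P^1)$ for all distinct $i,j,l$. Call two families *unrelated* if there are no indices $i\ne j$ and Möbius transformation carrying the zeros of $g_i,g_j$ to those of $g'_i,g'_j$ respectively.

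**Lemma 2.** *For each $p$ there is an $M=M(p)$ such that no $M$ pairwise unrelated separating families, indexed by $\{1,\dots,M\}$, have the same matrix $(\operatorname{Res}(g_i,g_j))_{i,j}$.*

*Proof.* Suppose not. Each condition is a first-order condition on finitely many coefficients. By compactness there are infinitely many such families $(g_i^\tau)_{i\in\mathbb N}$, $\tau\in\mathbb N$, over a countable algebraically closed field of characteristic zero. Embed this field in $\mathbb C$.

Among the closed subsets of $\mathbb P^p$ containing infinitely many points $[g_i^1]$, choose a minimal one, $W_1$, and keep only the indices of those points. Then $W_1$ is irreducible, and every infinite subset of these points is dense in it. Put $\delta=\deg W_1$ and fix
$$T>p^{\,p\delta(p^2+1)}.$$
In the same way, find an infinite set $I$ of the remaining indices for which the points $v_i=([g_i^\tau])_{\tau\le T}$, $i\in I$, are dense in an irreducible closed variety $V\subset(\mathbb P^p)^T$. Write points of $V$ as $f=(f^\tau)$. Let $W_\tau$ be the $\tau$th projection of $V$, and let $H_\tau$ be the pullback of $\mathcal O(1)$ under this projection.

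*Step 1: divisors independent of $\tau$.* For $j\in I$, consider the section $R_j^\tau(f)=\operatorname{Res}(f^\tau,g_j^\tau)$ of $H_\tau^{\otimes p}$. The rational function $R_j^\tau/R_l^\tau$ is independent of $\tau$, because its values at the $v_i$ are.

At any point of $V$, all but at most $pT$ indices $l$ have $R_l^\tau\ne0$ for every $\tau$. It follows that the Cartier divisor $E_j=\operatorname{div}R_j^\tau$ is independent of $\tau$. So is the vector $(R_j^\tau(f))_{j\in I}$, up to a nonzero scalar, for each $f\in V$. In particular the $H_\tau$ are numerically equivalent. Their product is ample, so each is ample.

*Step 2: $V\to W_1$ is birational.* Near a general point of $W_\tau$, the $p$ zeros of the form are distinct analytic functions. None is constant, since a constant zero would be common to all the $g_i^\tau$. Let $V^\circ$ be a dense open set on which every $f^\tau$ is squarefree and is a smooth point of $W_\tau$ where all these functions have nonzero differential.

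Suppose $f,f'\in V^\circ$ have the same first coordinate. By Step 1 and density, $\operatorname{Res}(f^\tau,\cdot)$ and $\operatorname{Res}(f'^\tau,\cdot)$ are proportional on $W_\tau$. Take an arc through $f^\tau$ along which every zero has nonzero velocity. Along it, the first resultant vanishes to order $p$. The second vanishes to order equal to the number of common zeros of $f^\tau$ and $f'^\tau$. Hence $f^\tau=f'^\tau$ for all $\tau$, as required.

Consequently $E_j\cdot H_1^{\dim V-1}=p\delta$. On the normalization $\widetilde V$, each $E_j$ is therefore a sum of at most $p\delta$ prime divisors, counted with multiplicity.

*Step 3: reconstruction.* For $x\in\mathbb P^1$, let $D_x^\tau$ be the divisor on $\widetilde V$ defined by $f^\tau(x)=0$. For $i\in I$, its support contains a chosen lift of $v_i$ exactly when $g_i^\tau(x)=0$. Moreover,
$$E_j=\sum_{g_j^\tau(x)=0}D_x^\tau .$$
If $D_x^\tau=D_{x'}^\tau$, the vectors $(g_i^\tau(x))_{i\in I}$ and $(g_i^\tau(x'))_{i\in I}$ are proportional. As the family is separating, $x\mapsto D_x^\tau$ maps $\mathbb P^1$ birationally onto a curve $C_\tau$ of degree at most $p$ in the complete linear system of $H_\tau$ on $\widetilde V$.

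Each $E_j$ has at most $p^{p\delta}$ ordered decompositions into $p$ effective divisors. By the choice of $T$, two families $\tau\ne\tau'$ give the same decompositions for $p^2+1$ fixed indices $j$. Then $C_\tau$ and $C_{\tau'}$ lie in the same linear system and share at least $p^2+1$ points. By Bézout's theorem they coincide.

So there is a Möbius transformation $\mu$ with $D_x^\tau=D_{\mu x}^{\tau'}$ for all $x$. It carries the zeros of $g_i^\tau$ to those of $g_i^{\tau'}$ for every $i\in I$. This contradicts unrelatedness. ∎

## 5. Rigidity

Let $R$ be a ring of $S$-integers of $K$ that is a principal ideal domain. Let $p\ge3$ and $\phi=A/B$, where $A,B\in R[x]$, $A$ is monic of degree $p$, $\deg B=p-1$, and $\operatorname{Res}(A,B)\in R^\times$. Assume that $\phi$ has only simple poles and has geometric monodromy group $S_p$.

Since the poles are simple, $\Delta(y)=\operatorname{disc}_x(A-yB)$ has degree exactly $d=2p-2$. Its zeros form the branch locus $\mathrm{Br}$ of $\phi$.

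Let $\mathcal T\subset\mathbb Z$ be a finite set such that the sets $\mathrm{Br}-t$, $t\in\mathcal T$, are pairwise disjoint. We need two finite sets.

* Consider the maps in $K(x)$ of degree $p$ with geometric monodromy $S_p$ and branch locus $\mathrm{Br}$, modulo precomposition by $\mathrm{PGL}_2(K)$. These covers have no nontrivial automorphisms, so any geometric isomorphism between two of them is defined over $K$. By Riemann's existence theorem there are finitely many classes. Let $\Psi$ represent the classes other than that of $\phi$.
* Let $\Xi$ be the set of $\xi\in K$ with $\xi+t\in\phi(\mathbb P^1(K))$ for two distinct $t\in\mathcal T$. For $t\ne t'$, the curve $\phi(x)-t=\phi(x')-t'$ in $\mathbb P^1\times\mathbb P^1$ is smooth, because the two branch loci are disjoint. It has bidegree $(p,p)$, hence genus $(p-1)^2\ge2$. By Faltings' theorem, $\Xi$ is finite.

Let $G\in R[y]$ be monic of degree $m$, with roots $\beta=\beta_1,\dots,\beta_m$ and splitting field $N$. Put $F=K(\beta)$. For $t\in\mathcal T$, choose $\theta_t$ with $\phi(\theta_t)=\beta+t$, and put $L_t=K(\theta_t)\supset F$. Call $G$ *generic* if:

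* **(G1)** $\mathrm{Gal}(N/K)=S_m$, and $\prod_{i,t}(A-(\beta_i+t)B)$ has Galois group $S_p^{\,m|\mathcal T|}$ over $N$;
* **(G2)** for $\psi\in\Psi$ and $t\in\mathcal T$, the equation $\psi(x)=\beta+t$ has no solution in $L_t$;
* **(G3)** $G(\xi)^2\notin R^\times K^{\times m}$ for all $\xi\in\Xi$.

For generic $G$ we have $[L_t:K]=pm$. The resultant condition makes $B(\theta_t)$ an $S$-unit, and hence a unit of $R[\theta_t]$. Thus
$$R[\theta_t]=R[\beta][x]/(A-(\beta+t)B).$$

**Proposition 3.** *Let $m\ge m_0(p):=\max(M(p),4p)$. There is a constant $C=C(K,S,p,m)$, independent of $\mathcal T$ and $G$, with the following property. If $G$ is generic, then for all but at most $C$ values $t\in\mathcal T$, every $\eta$ with $R[\eta]=R[\theta_t]$ has the form $\mu(\theta_t)$, where $\mu\in\mathrm{PGL}_2(K)$ has its pole at a pole of $\phi$.*

*Proof.* Throughout, "bounded" means bounded in terms of $K,S,p,m$. The group $\Gamma$ of $S$-units of $N$ has bounded rank.

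Suppose $R[\eta]=R[\theta_t]$. Let $g\in R[\beta][x]$ be the minimal polynomial of $\eta$ over $F$. Its conjugates $g_1,\dots,g_m$ are squarefree and pairwise coprime. Since
$$\operatorname{Res}(A-yB,A-y'B)=\pm(y-y')^p\operatorname{Res}(A,B),$$
the $S$-integral form of (1) gives
$$r_{ij}=r_{ji}:=\frac{\operatorname{Res}(g_i,g_j)}{(\beta_i-\beta_j)^p}\in\Gamma,\qquad v:=\frac{\operatorname{disc}g}{\Delta(\beta+t)}\in\Gamma.\tag{4}$$
The group $\Gamma$ does not depend on $t$.

Let $W\subset F$ be the $K$-span of the coefficients of $g$. Its dimension equals that of the span of $g_1,\dots,g_m$, and so is at least $2$.

**Step 1. Only boundedly many $t$ admit an $\eta$ with $\dim W\ge3$.**

First, the family $(g_i)$ of such an $\eta$ is separating. Since $S_m$ is $3$-transitive, any three of the $g_i$ are linearly independent. By Lüroth's theorem, $\overline K(g_i/g_j,g_l/g_j)=\overline K(\rho)$ for some rational function $\rho$. The fibres of $\rho$ partition the zeros of $g_i$ into sets of size $\deg\rho$.

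This partition is invariant under $\mathrm{Gal}(\overline K/N)$, which acts on those zeros as $S_p$. So $\deg\rho$ is $1$ or $p$. If it were $p$, the two ratios would be degree one functions of $\rho$ with the same pole, making $g_i,g_j,g_l$ dependent. Hence $\deg\rho=1$.

Second, families $(g_i)$ and $(g_i')$ belonging to different values of $t$ are unrelated. Suppose $\mu$ relates them at $i,j$. By (G1), some $\sigma\in\mathrm{Gal}(\overline K/N)$ moves a zero of $g_i$ and fixes all zeros of $g_j,g_i',g_j'$. Since $\mu$ is determined by its values at the $p\ge3$ zeros of $g_j$, it is fixed by $\sigma$. Then $\sigma$ fixes the zeros of $g_i$, a contradiction.

Now let $I$ be the set of $2$-element subsets of $\{1,\dots,m\}$. Let $\Lambda$ be the kernel of the map $\mathbb Z^I\to\mathbb Z^m$ given by $e_{ij}\mapsto e_i+e_j$. Then $\Lambda\otimes\mathbb Q$ is the irreducible representation of $S_m$ of shape $(m-2,2)$. Its dimension is $m(m-3)/2>pm$.

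Tuples of $m$ monic polynomials of degree $p$ depend on $pm$ parameters. So the functions $\prod\operatorname{Res}(g_i,g_j)^{\chi_{ij}}$, for $\chi$ in a basis of $\Lambda$, satisfy a nonzero polynomial relation depending only on $p$ and $m$. By (4) and Lemma 1, the tuples $(r_{ij})$ induce boundedly many characters of $\Lambda$.

If two tuples induce the same character, then $r'_{ij}=u_iu_jr_{ij}$ for some $u_i\in\mathbb C^\times$. After rescaling the forms, the two families have the same matrix of resultants. By Lemma 2, each character occurs for fewer than $M(p)$ values of $t$. This proves Step 1.

**Step 2. When $\dim W=2$, the pair $(W,vK^\times)$ has boundedly many possibilities as $t$ and $\eta$ vary.**

Write $W\cap R[\beta]=R\oplus R\beta'$ and $g=A'-\beta'B'$ with $A',B'\in R[x]$. Then
$$r_{ij}=\pm\Big(\frac{\beta_i'-\beta_j'}{\beta_i-\beta_j}\Big)^p\operatorname{Res}(A',B'),$$
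where $A',B'$ are viewed as forms of degree $p$. Both factors are integral over $R$, so
$$\frac{\beta_i'-\beta_j'}{\beta_i-\beta_j}\in\Gamma\qquad(i\ne j).\tag{5}$$
Apply (ESS) to the equations
$$\frac{\beta_1'-\beta_j'}{\beta_1'-\beta_2'}+\frac{\beta_j'-\beta_2'}{\beta_1'-\beta_2'}=1\qquad(j\ge3).$$
These ratios take boundedly many values, and they determine $W=K+K\beta'$.

Fix $W$ and one corresponding $\beta'$. For $z\in F$ put $V(z)=K+Kz+\dots+Kz^d$. The discriminant has degree $d$ in the coefficients of $g$, so
$$v\,\Delta(\beta+t)\in V(\beta').\tag{6}$$
Thus the conjugates of $v$ are $v_i=Q(\beta_i')/\Delta(\beta_i+t)$ for a polynomial $Q$ of degree at most $d$.

The $m-1$ ratios $v_i/v_1$ are values of rational functions of bounded degree in $d+2$ variables, namely $t$ and the coefficients of $Q$. Since $m-1>d+2$, counting monomials gives a nonzero polynomial relation of bounded degree among these functions. Lemma 1, applied to the sum-zero sublattice of $\mathbb Z^m$, leaves boundedly many possibilities for $vK^\times$.

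**Step 3. The remaining generators.**

Discard the values of $t$ from Step 1. For each pair $(W,vK^\times)$ that occurs for at most $d$ values of $t$, discard those values too. Only boundedly many $t$ have been discarded. It remains to treat an $\eta$ whose pair occurs for more than $d$ values of $t$.

Any $d+1$ distinct translates of $\Delta$ span the polynomials of degree at most $d$. So (6) gives $vV(\beta)=V(\beta')$. Write $v\beta^j=Q_j(\beta')$ for $0\le j\le d$, with $Q_j\in K[y]$ of degree at most $d$.

Since $\beta'$ has degree $m>2d$, the identities $Q_{j-1}Q_{j+1}=Q_j^2$ hold in $K[y]$. Hence $(Q_1/Q_0)^d=Q_d/Q_0$, and $Q_1/Q_0$ has degree one. So $\beta'$ is a Möbius transform of $\beta$ over $K$, and
$$W=\delta^{-1}(K+K\beta),\qquad\text{where }\delta=1\ \text{ or }\ \delta=\beta-\xi\ \text{ with }\xi\in K.$$

Now $V(\beta')=\delta^{-d}V(\beta)$, so multiplication by $v\delta^d$ preserves $V(\beta)$. Therefore $v\delta^d$ has degree at most $d+1<m$ over $K$. As $F/K$ has no intermediate fields, $v\delta^d\in K^\times$.

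Write $\delta g=A''-(\beta+t)B''$ with $A'',B''\in K[x]$, and put $\psi=A''/B''$. The polynomials $A''$ and $B''$ are coprime, because the $g_i$ are. So $\psi$ has degree $p$, and $\psi(\eta)=\beta+t$. We also have
$$\operatorname{disc}_x(A''-yB'')=v\delta^d\,\Delta(y),$$
since both sides lie in $K[y]$, have degree at most $d$, and agree at $y=\beta+t$. Thus $\psi$ has branch locus $\mathrm{Br}$.

The arithmetic monodromy group of $\psi$ is $S_p$, because its specialization $g$ has group $S_p$. The geometric group is normal in it, and is not contained in $A_p$ because $\Delta$ is not a square in $\overline K(y)$. So the geometric group is $S_p$.

By (G2), $\psi=\phi\circ\mu^{-1}$ for some $\mu\in\mathrm{PGL}_2(K)$. By (G1), $\theta_t$ is the only solution of $\phi(x)=\beta+t$ in $L_t$. Hence $\eta=\mu(\theta_t)$.

Suppose $\delta=\beta-\xi$. Comparing coefficients of $x^p$ in $\delta g$ gives $\psi(\infty)=\xi+t$, so $\xi+t\in\phi(\mathbb P^1(K))$. The same argument applies to every $t$ for which this pair occurs. Hence $\xi\in\Xi$.

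Write $\beta'=u/(\beta-\xi)+u'$ with $u\in K^\times$ and $u'\in K$. By (5), each $u/((\beta_i-\xi)(\beta_j-\xi))$ is an $S$-unit. Multiplying over $(i,j)=(1,2),(2,3),\dots,(m,1)$ gives $u^m/G(\xi)^2\in R^\times$, contrary to (G3).

Therefore $\delta=1$. Then $\psi(\infty)=\infty$, which says that the pole of $\mu$ is a pole of $\phi$. ∎

To find generic polynomials, fix a nonzero integer $a$ and put $h(y)=y^m-ay^{m-1}$. Call $\mathcal T$ *spaced* if the numbers $h(\lambda-t)$, for $(\lambda,t)\in\mathrm{Br}\times\mathcal T$, are distinct and are not critical values of $h$. This implies that the sets $\mathrm{Br}-t$ are disjoint.

Spaced sets of any size exist among the multiples of any positive integer. Indeed, the $h(\lambda-t)$ are distinct nonconstant polynomials in $t$, so each successive element has to avoid only finitely many values.

**Lemma 4.** *Let $\mathcal T$ be spaced and $m\ge3$. Then (G1)–(G3) hold outside a thin set, both in the family $G=h-s$ and in the family of all monic polynomials of degree $m$.*

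*Proof.* The monodromy of $h$ is transitive and contains an $(m-1)$-cycle and a transposition. So it is $S_m$.

In the first family, a loop around $s=h(\lambda-t)$ fixes all the $\beta_i$. It acts on just one of the fibres $\phi^{-1}(\beta_i+t)$, through the local monodromy of $\phi$ at $\lambda$, and fixes all fibres with another index or another $t$. The stabilizer of $i$ acts on this fibre as $S_p$, and the local monodromies of $\phi$ normally generate $S_p$. So the conjugates of these loops generate $S_p^{\,m|\mathcal T|}$. Thus (G1) holds at the generic point of the first family, and hence at that of the second.

At the generic point of either family, a solution as in (G2) would be a rational function $\mu$ of $\theta_t$ with $\psi\circ\mu=\phi$. It would have degree one. Being unique, it would be defined over $K$, contrary to the definition of $\Psi$. Hilbert irreducibility now gives (G1) and (G2) outside a thin set.

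Finally, $R^\times/R^{\times m}$ is finite, and $G(\xi)$ is a nonconstant affine function of the parameters. Since $m\ge3$, the covers $uz^m=G(\xi)^2$ have no rational sections. So (G3) fails only on a thin set. ∎

## 6. Proofs of Theorems B and C

### From rational maps to rings of integers

Let $E$ be a projective $\mathcal O$-module of rank two, and put $\mathcal X=\operatorname{Proj}\operatorname{Sym}E$. A point $P\in\mathcal X(K)$ extends to the section cut out by a rank one direct summand $D\subset E$. The complement of this section is a line bundle $\operatorname{Spec}\mathcal O[\mathfrak a_Px_P]$, where $x_P$ is a degree one function with pole $P$ and
$$[\mathfrak a_P]=[\det E][D]^{-2}.\tag{7}$$

Let $\mathcal Y=\operatorname{Proj}\operatorname{Sym}(\mathfrak eU\oplus\mathcal OV)$ for a fractional ideal $\mathfrak e$, and put $y=U/V$. Call a finite $\mathcal O$-morphism $\phi:\mathcal X\to\mathcal Y$ of degree $p\ge3$ *admissible* if its generic fibre has geometric monodromy $S_p$, only simple poles, and at least one $K$-rational pole. Let $P_1,\dots,P_k$ be all its $K$-rational poles.

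Choose $S$ so that $R$ is a principal ideal domain and $\mathfrak eR=\mathfrak a_{P_1}R=R$. In the coordinate $x_{P_1}$, the map $\phi$ then satisfies the hypotheses of Section 5.

Let $G=y^m+a_1y^{m-1}+\dots+a_m$ with $a_i\in\mathfrak e^{-i}$, and let $\mathcal T\subset\mathbb Z\cap\mathfrak e^{-1}$. The ideal $\mathfrak e^mG(y-t)$ defines a subscheme $Y_t\subset\operatorname{Spec}\mathcal O[\mathfrak ey]$ that is finite and flat over $\mathcal O$. Put $Z_t=\phi^{-1}(Y_t)$.

**Lemma 5.** *Let $m\ge m_0(p)$ and $|\mathcal T|>C$. Suppose $G$ is generic and every $Z_t$ is regular. Then for some $t\in\mathcal T$,*
$$\nu_{L_t}(c)=\#\{j:[\mathfrak a_{P_j}]=c\}\qquad\text{for all }c\in\mathrm{Cl}(K).$$

*Proof.* Regularity gives $Z_t=\operatorname{Spec}\mathcal O_{L_t}$. This closed subscheme of $\mathcal X$ misses each section $P_j$. So the pairs $(\mathfrak a_{P_j},x_{P_j}(\theta_t))$ are twisted monogenerators. They are inequivalent because $[L_t:K]>2$.

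Conversely, any twisted monogenerator can be rescaled to generate $R[\theta_t]$ over $R$. If $t$ is not one of the exceptions in Proposition 3, it is therefore equivalent to one of these pairs. ∎

Regularity descends along the finite flat map $Z_t\to Y_t$. So $F/K$ has discriminant $\mathfrak e^{m(m-1)}\operatorname{disc}G$. In either family of Lemma 4, the norm of this ideal is unbounded on any set of positive density, so such a set of $G$ yields infinitely many fields.

It therefore suffices to construct a suitable $\phi$ and a spaced $\mathcal T$ with $|\mathcal T|>C$, and to show that all the $Z_t$ are regular for a positive density of $G$.

The scheme $Z_t$ is regular at a closed point $z$ exactly when its local equation in $\mathcal X$ is not in $\mathfrak m_z^2$. Above a prime $\mathfrak q$, this is a condition on $G$ modulo $\mathfrak q^2$. We use two criteria.

**(R1)** *If $G(y-t)$ is Eisenstein at $\mathfrak q$ after trivializing $\mathfrak e$, then $Z_t$ is regular above $\mathfrak q$.*

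Indeed, modulo $\mathfrak m_z^2$ the equation is a uniformizer of $\mathcal O_{\mathfrak q}$. This is nonzero because $\mathcal X$ is smooth over $\mathcal O$.

**(R2)** *Let $\mathfrak q$ lie outside a finite set depending only on $\phi$. Suppose that $Y_t$ is regular above $\mathfrak q$, and that for no finite branch point $\lambda$ is $G(\lambda-t)$ divisible by the square of a prime of $K(\lambda)$ above $\mathfrak q$. Then $Z_t$ is regular above $\mathfrak q$.*

This is clear at points where $\phi$ is étale. For almost all $\mathfrak q$, after an unramified base change, any other point $z$ of $Z_t$ lies on the section given by a critical point of the generic fibre, with an integral critical value $\lambda$. Then $\phi-\lambda\in\mathfrak m_z^2$. So the local equation is congruent to $G(\lambda-t)$ modulo $\mathfrak m_z^2$, which proves (R2). The argument does not use admissibility.

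### Proof of Theorem B

The polynomial $w_0(z)=z^p-z^{p-1}$ has monodromy $S_p$ and rational critical values. By Hilbert irreducibility there is $b\in\mathbb Z$ such that $w(z)=w_0(z+b)-w_0(b)$ is $z$ times a polynomial irreducible over $K$.

Choose a fractional ideal $\mathfrak a\supset\mathcal O$ in the class $c$. Put $E=\mathfrak aX_0\oplus\mathcal OX_1$ and $\mathfrak e=\mathfrak a^p$, and define $\phi$ by
$$U=X_0^p,\qquad V=X_0^p\,w(X_1/X_0).$$
Since $w$ is monic, this is a finite morphism, and it is admissible. Its branch points are rational. Its only rational pole is $X_1=0$, which has class $c$ by (7).

Let $m\ge m_0(p)$ and fix an integer $T>C$. Let $S_1$ consist of $S$, the primes dividing $pm$, and the primes of norm at most $dT+2$. Choose a positive integer $a\in\mathfrak e^{-1}\prod_{\mathfrak q\in S_1}\mathfrak q$, and a spaced set $\mathcal T$ consisting of $T$ multiples of $a$. Take $G=h-s$ with $s\in\mathfrak e^{-m}$.

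At each prime $\mathfrak q$, some choice of $s$ makes all the $Z_t$ regular above $\mathfrak q$.

* If $\mathfrak q\in S_1$, take $v_{\mathfrak q}(s\mathfrak e^m)=1$ and use (R1).
* If $\mathfrak q\notin S_1$, the reductions of $\phi$ and $h$ are separable. The maps $h\circ(\phi-t)$ modulo $\mathfrak q$ have at most $dT+2$ finite branch points in total. A residue $s$ avoiding them makes every $Z_t$ étale above $\mathfrak q$.

Apply (R2) to $\phi$, and also to the map $h$ with the linear polynomial $y-s$. For almost all $\mathfrak q$, failure of regularity forces $\mathfrak q^2\mid s-s_0$, where $s_0$ is a critical value of $h$ or one of the numbers $h(\lambda-t)$. These are finitely many elements of $K$, so the tail estimate of Section 2 holds.

The sieve gives a positive density of $s$ for which all the $Z_t$ are regular. Lemmas 4 and 5 complete the proof. ∎

### Proof of Theorem C

List the classes $c_1,\dots,c_k$ with the multiplicities prescribed by $\nu$. Choose $E$ with $[\det E]=c_1$. By Steinitz's theorem, every ideal class is the class of infinitely many rank one summands of $E$. Each $c_1c_j^{-1}$ is a square. So by (7) there are distinct points $P_1,\dots,P_k\in\mathcal X(K)$ with $[\mathfrak a_{P_j}]=c_j$.

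*Construction of $\phi$.* Let $\mathcal P$ be the sum of the corresponding sections. It is the spectrum of an order in $K^k$, so its Picard group is finite. Choose a multiple $q\ge k+3$ of $h_K$ such that $\mathcal O_{\mathcal X}(q)$ is trivial on $\mathcal P$.

The sheaf $\mathcal L=\mathcal O_{\mathcal X}(q)(-\mathcal P)$ has degree $q-k\ge3$ on the fibres, so $H^1(\mathcal X,\mathcal L)=0$. A trivialization on $\mathcal P$ therefore lifts to a section $A_0$ of $\mathcal O_{\mathcal X}(q)$. Its divisor $\mathcal A$ is disjoint from $\mathcal P$.

Away from the section $P_1$, the sheaf $\mathcal O_{\mathcal X}(1)$ is pulled back from $\operatorname{Spec}\mathcal O$. Hence $\mathcal O_{\mathcal X}(2q)(-\mathcal P)$ is trivial on $\mathcal A$. Using $H^1(\mathcal X,\mathcal L)=0$ again, lift a trivialization to a global section $B_0$.

For every $Q\in H^0(\mathcal X,\mathcal L)$, the sections $A_0^2$ and $B_0+A_0Q$ of $\mathcal O_{\mathcal X}(2q)$ have no common zero. They define a finite morphism
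$$\phi=\frac{A_0^2}{B_0+A_0Q}:\ \mathcal X\longrightarrow\mathbb P^1_{\mathcal O}$$
of degree $p=2q$, with a pole at each $P_j$. Put $f=1/\phi=B_0/A_0^2+Q/A_0$. We choose $Q$ to have three properties.

1. *$\phi$ is admissible.* Work over $\overline K$, away from $\mathcal A\cup\mathcal P$. Since $q-k\ge3$, varying $Q$ prescribes $f$ arbitrarily on any subscheme of length four. So $f=f'=0$ at a given point has codimension two, as does $f'=f''=0$. The condition $f'(x)=f'(x')=0$, $f(x)=f(x')$ at a given pair of distinct points has codimension three. A general $Q$ therefore satisfies none of these conditions anywhere, and also gives simple poles at the $P_j$. Then all poles of $\phi$ are simple, and every branch point except $0$ has a transposition as monodromy. The monodromy group is transitive and generated by transpositions, so it is $S_p$.

2. *There are no other rational poles.* The variety of pairs $(x,Q)$ with $x\notin\mathcal A\cup\mathcal P$ and $(B_0+A_0Q)(x)=0$ is an affine bundle over an irreducible curve. It is thus irreducible, and it has degree $2q-k\ge2$ over the space of $Q$. Extra rational poles therefore occur only for a thin set of $Q$.

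3. *Every reduction of $\phi$ is separable.* Only primes $\mathfrak q\mid p$ matter. Modulo such a prime, $df$ cannot vanish identically for all $Q$, because the ratios of sections of $\mathcal L$ generate the function field of the fibre. So finitely many congruence conditions on $Q$ suffice.

A congruence class is not thin, so some $Q$ has all three properties.

*The sieve.* Here $\mathfrak e=\mathcal O$. Let $\kappa=[K:\mathbb Q]$, and take $m\ge m_0(p)$ with $m>(d\kappa)^2$. Choose a spaced set $\mathcal T$ with $|\mathcal T|>C$. Let $G$ run through the monic polynomials in $\mathbb Z[y]$ with $|a_i|<X^i$. At each rational prime $\ell$, require all the $Z_t$ to be regular above $\ell$.

This condition holds if $G$ is irreducible modulo $\ell$. Indeed, each reduction of $\phi$ has at most $d$ branch points, and these have degree at most $d\kappa<m$ over $\mathbb F_\ell$. So $Y_t$ avoids them, and $Z_t$ is étale above $\ell$.

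It remains to prove the tail estimate. By (R2), failure at a large prime $\ell$ implies one of two things. Either $\ell^2\mid\operatorname{disc}G$, or $\mathfrak l^2\mid G(\lambda-t)$ for some $\lambda\in\mathrm{Br}$, some $t\in\mathcal T$ and some unramified prime $\mathfrak l\mid\ell$ of $\mathbb Q(\lambda)$. The first case is covered by (BSW).

For the second case, fix $\lambda$ and $t$, and put $e=[\mathbb Q(\lambda):\mathbb Q]\le d\kappa$. If $\ell\le X^{m/2}$, fix $a_1,\dots,a_{m-1}$. For each $\mathfrak l$, the coefficient $a_m$ is confined to at most one class modulo $\ell^2$. The proportion of such $G$ is therefore $O(\ell^{-2})$.

For the primes $\ell>X^{m/2}$, fix $a_1,\dots,a_{m-e}$. The remaining coefficients have $\asymp X^{me-e(e-1)/2}$ possible values. These give distinct numbers $G(\lambda-t)$, lying in a fixed fractional ideal of $\mathbb Q(\lambda)$ and having all conjugates $O(X^m)$. The number of them divisible by some such $\mathfrak l^2$ is
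$$\ll1+\sum_{\ell>X^{m/2}}X^{me}\ell^{-2}\ll X^{me-m/2}.$$
Since $m>e(e-1)$, their proportion tends to $0$.

So the tail estimate holds, and all the $Z_t$ are regular for a positive density of $G$. Lemmas 4 and 5 give infinitely many $L/K$ of degree $pm$ with $\nu_L=\nu$. ∎
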